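\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Um}{\lambda\mathrm{U}^-}
\newcommand{\UU}{\lambda\mathrm{U}}
\newcommand{\Ls}{\lambda{*}}
\newcommand{\eb}{=_\beta}
\newcommand{\intro}{\mathsf{intro}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\dis}{\mathbin{\#}}
\newcommand{\Two}{\mathsf{2}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\lx}{\lambda}
\newcommand{\co}{^\circ}
\newcommand{\ob}{^\bullet}

\begin{document}

\title{Exact Fixed Points from Girard's Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Girard's paradox provides the systems $\Um$, $\UU$ and Type:Type with
looping combinators. Whether their Church-style versions have a
fixed-point combinator has been open since 1986. We show that they
have one as soon as conversion includes a single left-linear and
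terminating rule: the rule of the iterator on natural numbers, with
two arguments exchanged in the recursive call. The ordinary iterator
and a commutative addition suffice too. This follows from a criterion
for the solvability of an equation $ax=bx$, valid in every equational
extension of $\Um$. We do not settle the question for
$\beta$-conversion alone, but we prove it equivalent to the
definability of this iterator, which is a total functional.
\end{abstract}


\section{Introduction}

Jean-Yves Girard proved in his thesis that the system $\UU$, and hence
the system $\Ls$ in which the type of all types is a type, is
logically inconsistent \cite{girard72}. In 1986, Albert Meyer and Mark
Reinhold proposed to turn this paradox into a fixed-point combinator
\cite{meyer86}. It soon appeared that the paradoxical term does not
reduce to itself \cite{coquand86}. What one gets, as shown by Douglas
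Howe and Mark Reinhold, is a {\em looping combinator}: a sequence of
terms $L_n$ such that $L_nXf\eb f(L_{n+1}Xf)$
\cite{howe87,reinhold89}. Thierry Coquand then found a paradox in the
smaller system $\Um$ \cite{coquand94}, and gave with Hugo Herbelin a
general way to extract looping combinators from paradoxes
\cite{herbelin94}. In 1995, Antonius Hurkens obtained a paradox short
enough to be run by hand \cite{hurkens95}.

Whether these systems contain a term $Y$ such that $YXf\eb f(YXf)$
remained open. Gilles Barthe and Thierry Coquand showed that Hurkens'
term gives such a $Y$ if the domains of abstractions are erased, and
that it does not if they are kept \cite{barthe06}. Herman Geuvers and
Joep Verkoelen proved that the usual untyped fixed-point combinators
cannot be typed in $\UU$ \cite{geuvers25}. Thomas Streicher remarked
that the answer is positive with extensional identity types
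\cite{streicher08}. Russell's paradox can also be written directly in
$\Ls$ if one adds trees that branch over arbitrary types
\cite{coquand92}, or identity types with uniqueness of proofs
\cite{qu26}. Each of these variants either forgets typing information
or adds a strong principle about types.

In this paper, we keep all the annotations and add nothing about
types. We only let conversion compute with natural numbers. Take
constants $N$, $0:N$, $s:N\to N$ and
$R:\Pi X{:}{*}.\,(X\to X)\to X\to N\to N\to X$, with the rules
\begin{equation}
\label{eq-rules}
R\,X\,f\,z\,0\,y~\longrightarrow~z,\qquad
R\,X\,f\,z\,(s\,x)\,y~\longrightarrow~f\,(R\,X\,f\,z\,y\,x).
\end{equation}
They define a primitive recursive functional, which applies $f$ to $z$
exactly $\min(2x,2y+1)$ times. We prove that $\Um$ with these rules
has a fixed-point combinator, and that the second rule is enough. The
same holds for every permutation of the arguments that moves the
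recursion argument, and for the ordinary iterator together with a
commutative addition, as found in type theories whose conversion
includes linear arithmetic \cite{strub10}.

This falls short of the original question, which allows no rule
besides $\beta$. However, if $x$ and $y$ are not exchanged in
(\ref{eq-rules}), then $R$ is definable on Church numerals, and we
show that the original question is equivalent to the definability of
$R$ with the exchange. An equation that no total functional satisfies
is thus replaced by one that a primitive recursive functional does.

We never run the paradox. As in the computability method of William
Tait and Jean-Yves Girard \cite{tait67,girard72}, we define a property
that every rule of inference preserves and that, for a proof of
falsity, is the statement we want. Computability predicates cannot be
arbitrary sets here, since $\Um$ does not normalize. We replace them
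by equations whose two sides are terms of the calculus, so that the
calculus can quantify over them. Giving implications explicit
witnesses that are checked without quantifiers is the idea of Kurt
G\"odel's functional interpretation \cite{godel58}. The only rule that
raises a difficulty is elimination, in which two consecutive uses of
hypotheses must be merged into one. This is what the exchange of
arguments does, somewhat as Anatoly Mal'cev's ternary operation makes
reflexive compatible relations transitive \cite{malcev54}. The paradox
that we interpret is Thierry Coquand's recent variant of Hurkens'
paradox \cite{coquand23}.


\section{Systems and theories}

We refer to \cite{barendregt92} for pure type systems. The system
$\Um$ has the sorts $*$, $\Box$ and $\triangle$, the axioms $*:\Box$
and $\Box:\triangle$, and the rules $(*,*)$, $(\Box,*)$, $(\Box,\Box)$
and $(\triangle,\Box)$. Adding the rule $(\triangle,*)$ gives $\UU$,
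and identifying the three sorts gives $\Ls$. Hence, every derivation
in $\Um$ yields one in $\UU$ and one in $\Ls$.

In $\Um$, a {\em kind} is a term of type $\Box$, a {\em constructor}
is an inhabitant of a kind, a {\em type} is a constructor of kind $*$,
and an {\em object} is an inhabitant of a type. No object occurs in a
kind or in a constructor, so equations between objects do not affect
typing.

Every abstraction carries its domain, and domains count for
conversion. We leave them unwritten when they can be read from the
type of the term. We never use $\eta$. We write $g\circ h$ for
$\lx x.\,g(hx)$. Let $\Two=\Pi X{:}{*}.\,X\to X\to X$, with
$\fst=\lx Xxy.\,x$ and $\snd=\lx Xxy.\,y$. Let $\Omega$ be a closed
object of type $\Pi X{:}{*}.\,X$, which exists by
\cite{coquand94,hurkens95}.

\begin{definition}[Theory]
A {\em theory} is a well-formed context $\Sigma$, whose variables are
called {\em constants}, together with a congruence $\approx$ on terms
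that contains $\eb$. A {\em fixed-point combinator} of the theory is
an object $Y:\Pi X{:}{*}.\,(X\to X)\to X$ in the context $\Sigma$ such
that $YXf\approx f(YXf)$ for variables $X$ and $f$.
\end{definition}

The {\em pure theory} is the empty context with $\eb$. Note that an
equation that holds for fresh variables holds for all their instances:
abstract both sides and apply them.


\section{A logic of disjointness}

In this section, we restate the paradox of \cite[Section
1.2]{coquand23} in a logic with only one connective. The derivation is
Coquand's, and the presentation is chosen to leave few rules to
interpret.

{\em Simple types} are given by $\sigma::=\iota\mid o\mid\sigma\to\sigma$.
{\em Expressions} are the simply-typed $\lambda$-terms over the
constants
\[
\begin{array}{c}
\intro:((\iota\to o)\to o)\to\iota,\qquad
\match:\iota\to(\iota\to o)\to o,\\[1mm]
\#_\sigma:(\sigma\to o)\to(\sigma\to o)\to o.
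\end{array}
\]
{\em Formulas} are the expressions of type $o$. We write $P\dis Q$ for
$\#_\sigma PQ$, to be read ``no $x$ satisfies both $P$ and $Q$''. Let
$\delta=\intro\circ\match$, and let $\equiv$ be the least congruence
on expressions containing $\beta$ and the instances of
\begin{equation}
\label{eq-match}
\match\,(\intro\,u)\,p~\equiv~u\,(p\circ\delta).
\end{equation}
Taking $u=\match\,x$, we get
\begin{equation}
\label{eq-delta}
\match\,(\delta x)\,p~\equiv~\match\,x\,(p\circ\delta).
\end{equation}

A {\em sequent} is of the form $\Gamma\vdash\varphi$ or
$\Gamma\vdash\bot$, where $\varphi$ is a formula and $\Gamma$ is a
list of formulas. It comes with a context $\Xi$ of simply-typed
variables, which we leave implicit. The rules are given in Figure
\ref{fig-rules}. In (intro), the variable $x$ is added to $\Xi$ in the
premise, and is not free in $\Gamma$, $P$ or $Q$. In (elim), $c$ is an
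expression over $\Xi$.

\begin{figure}[ht]
\centering\caption{Rules for disjointness\label{fig-rules}}\vspace{3mm}
\fbox{\begin{minipage}{11cm}
\centering\vspace{3mm}
(ax)\quad $\dfrac{\varphi\in\Gamma}{\Gamma\vdash\varphi}$\qquad\qquad
(conv)\quad $\dfrac{\Gamma\vdash\varphi\qquad\varphi\equiv\psi}
{\Gamma\vdash\psi}$\\[4mm]
(intro)\quad $\dfrac{\Gamma,Px,Qx\vdash\bot}{\Gamma\vdash P\dis Q}$\\[4mm]
(elim)\quad $\dfrac{\Gamma\vdash P\dis Q\qquad\Gamma\vdash Pc\qquad
\Gamma\vdash Qc}{\Gamma\vdash\bot}$
\vspace{3mm}\end{minipage}}
\end{figure}

\begin{lemma}[Coquand]
\label{lem-paradox}
The sequent ${}\vdash\bot$ is derivable, with $\Xi$ empty.
\end{lemma}

\begin{proof}
Weakening is clearly admissible. Thus, $\Gamma\vdash P\dis Q$ implies
$\Gamma\vdash(P\circ g)\dis(Q\circ g)$, by (elim) at $gx$ followed by
(intro). We call this {\em reindexing by $g$}. Let
\[
\begin{array}{c}
u_0=\lx p.\,p\dis(\lx x.\,\match\,x\,p),\qquad x_0=\intro\,u_0,\\[1mm]
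p_0=\lx x.\,(\lx p.\,p(\delta x))\dis(\lx p.\,\match\,x\,p).
\end{array}
\]
The following holds for all $\Gamma$ and all expressions
$p:\iota\to o$ and $c:\iota$.
\begin{enumerate}
\item If $\Gamma\vdash u_0p$, then $\Gamma\vdash u_0(p\circ\delta)$.
  Reindex by $\delta$ and use (\ref{eq-delta}).
\item If $\Gamma\vdash p_0c$, then $\Gamma\vdash p_0(\delta c)$.
  Reindex by $\lx p.\,p\circ\delta$ and use (\ref{eq-delta}).
\item If $\Gamma\vdash u_0p$ and $\Gamma\vdash px_0$, then
  $\Gamma\vdash\bot$. By item 1 and (\ref{eq-match}), we have
  $\Gamma\vdash\match\,x_0\,p$. Eliminate $u_0p$ at $x_0$.
\item ${}\vdash u_0p_0$. Assume $p_0x$ and $\match\,x\,p_0$. By item
  2, we have $p_0(\delta x)$. Eliminate $p_0x$ at $p_0$, and conclude
  by (intro).
\item ${}\vdash p_0x_0$. Assume $p(\delta x_0)$ and
  $\match\,x_0\,p$, for a variable $p$. These formulas are
  convertible to $(p\circ\delta)x_0$ and $u_0(p\circ\delta)$. Apply
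  item 3 to $p\circ\delta$, and conclude by (intro).
\end{enumerate}
Items 4 and 5 are the premises of item 3 for $p=p_0$.\qed
\end{proof}


\section{Formulas as equations}
\label{sec-trans}

In this section and the next one, we fix a theory, a type $W$ and two
objects $a,b:W\to W$ in the context $\Sigma$. Our goal is to solve the
equation $at\approx bt$.

We interpret a formula by a type $A$ and two functions $l,r:A\to A$,
which stand for the equation $lw\approx rw$ in the unknown $w$. The
two functions are packed into one object of type
\[E(A)=\Two\to A\to A.\]
Since a constructor cannot contain objects, every expression $c$ is
translated into two terms: a constructor $c\co$, which provides the
types, and an object $c\ob$, which provides the functions. The clauses
for variables, abstractions and applications are those of the usual
unary parametricity translation \cite{bernardy12}.

We begin with the constructors, which are taken from \cite{coquand23}.
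For a kind $X$, let $TX=(X\to *)\to *$. Let
\[
\begin{array}{rcll}
U&=&\Pi X{:}\Box.\,(TX\to X)\to X&~:~\Box,\\[1mm]
\intro\co&=&\lx u\,X\,f.\,f\,(\lx q.\,u\,(\lx x.\,q\,(x\,X\,f)))&~:~TU\to U,\\[1mm]
\match\co&=&\lx x.\,x\,(TU)\,(\lx F\,p.\,F\,(p\circ\intro\co))&~:~U\to TU,
\end{array}
\]
and $\delta\co=\intro\co\circ\match\co$. We have
\begin{equation}
\label{eq-cons}
\match\co(\intro\co u)\,p~\eb~
(\lx q.\,u\,(q\circ\match\co))\,(p\circ\intro\co)~\eb~u\,(p\circ\delta\co).
\end{equation}

We now describe the objects that accompany the elements of $U$. For
$Z:U\to *$, $p:U\to *$ and $u:TU$, let
\[
\begin{array}{rcl}
\mathcal{P}_Z(p)&=&\Pi y{:}U.\,Zy\to E(py),\\[1mm]
\mathcal{T}_Z(u)&=&\Pi p{:}U{\to}{*}.\,\mathcal{P}_Z(p)\to E(up),\\[1mm]
\mathcal{A}_Z&=&\Pi u{:}TU.\,\mathcal{T}_Z(u)\to Z(\intro\co u),\\[1mm]
I&=&\lx x{:}U.\,\Pi Z{:}U{\to}{*}.\,\mathcal{A}_Z\to Zx.
\end{array}
\]
These types quantify over constructors but not over kinds, so the rule
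$(\triangle,*)$ is not needed.

\begin{definition}[Translation of simple types]
The kind $\sigma\co$ and, for a constructor $C:\sigma\co$, the type
$\sigma\ob(C)$ are defined as follows:
\begin{itemize}
\item $o\co=*$ and $o\ob(C)=E(C)$,
\item $\iota\co=U$ and $\iota\ob(C)=IC$,
\item $(\sigma\to\tau)\co=\sigma\co\to\tau\co$ and
  $(\sigma\to\tau)\ob(C)=\Pi x{:}\sigma\co.\,\sigma\ob(x)\to\tau\ob(Cx)$.
\end{itemize}
\end{definition}

In particular, $(\iota\to o)\ob(p)=\mathcal{P}_I(p)$ and
$((\iota\to o)\to o)\ob(u)=\mathcal{T}_I(u)$.

To every variable $x:\sigma$ we associate a new variable $\bar x$. Let
$\Xi\ob$ be the context obtained from $\Xi$ by replacing each
$x:\sigma$ by $x:\sigma\co,\,\bar x:\sigma\ob(x)$.

\begin{definition}[Translation of expressions]
We let
\[
\begin{array}{rclcrcl}
x\co&=&x,&\quad&x\ob&=&\bar x,\\
(c\,c')\co&=&c\co\,{c'}\co,&&(c\,c')\ob&=&c\ob\,{c'}\co\,{c'}\ob,\\
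(\lx x{:}\sigma.\,c)\co&=&\lx x{:}\sigma\co.\,c\co,&&
(\lx x{:}\sigma.\,c)\ob&=&\lx x{:}\sigma\co.\,\lx\bar x{:}\sigma\ob(x).\,c\ob.
\end{array}
\]
For $\intro$ and $\match$, we let
$Z_0=\lx x{:}U.\,\mathcal{T}_I(\match\co x)$ and
\[
\begin{array}{rcl}
\intro\ob&=&\lx u\,\bar u\,Z\,h.~h\,u\,
  (\lx p\,\bar p.~\bar u\,p\,(\lx y\,\bar y.~\bar p\,y\,(\bar y\,Z\,h))),\\[1mm]
h_0&=&\lx u\,g\,p\,\bar p.~g\,(p\circ\delta\co)\,
  (\lx y\,z.~\bar p\,(\delta\co y)\,(\intro\ob\,(\match\co y)\,z)),\\[1mm]
\match\ob&=&\lx x\,\bar x.~\bar x\,Z_0\,h_0.
\end{array}
\]
For $\#_\sigma$, we write $\xi$ for the sequence of variables
$x\,\bar x\,w'\,w''$, and we let
\[
\begin{array}{rcl}
\#_\sigma\co&=&\lx P\,Q.~\Pi x{:}\sigma\co.~\sigma\ob(x)\to
  Px\to Qx\to Px\to Qx\to W,\\[1mm]
\#_\sigma\ob&=&\lx P\,\bar P\,Q\,\bar Q\,i\,K\,\xi\,d'\,d''.~i~W~
  \big(a\,(K\,\xi\,(\bar P\,x\,\bar x\,\snd\,w')\,(\bar Q\,x\,\bar x\,\snd\,w''))\big)\\
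&&\phantom{\lx P\,\bar P\,Q\,\bar Q\,i\,K\,\xi\,d'\,d''.~i~W~}
  \big(b\,(K\,\xi\,(\bar P\,x\,\bar x\,\fst\,w')\,(\bar Q\,x\,\bar x\,\fst\,w''))\big).
\end{array}
\]
\end{definition}

We first check that the translation is well typed.

\begin{lemma}
\label{lem-typing}
If $c:\sigma$ in $\Xi$, then $c\co:\sigma\co$ and
$c\ob:\sigma\ob(c\co)$ in $\Sigma,\Xi\ob$.
\end{lemma}

\begin{proof}
By induction on $c$. Only the objects that translate constants require
some work.
\begin{itemize}
\item $\intro\ob$. Let $\bar u:\mathcal{T}_I(u)$, $h:\mathcal{A}_Z$
  and $\bar p:\mathcal{P}_Z(p)$. If $\bar y:Iy$, then $\bar yZh:Zy$.
  Thus, the abstraction on $y\,\bar y$ has type $\mathcal{P}_I(p)$,
  the abstraction on $p\,\bar p$ has type $\mathcal{T}_Z(u)$, and
  $\intro\ob u\,\bar u:I(\intro\co u)$.

\item $\match\ob$. It suffices to prove that
  $h_0:\mathcal{A}_{Z_0}$. Let $g:\mathcal{T}_{Z_0}(u)$ and
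  $\bar p:\mathcal{P}_I(p)$. If $z:Z_0y$, then
  $\intro\ob(\match\co y)\,z:I(\delta\co y)$. Thus, the abstraction
  on $y\,z$ has type $\mathcal{P}_{Z_0}(p\circ\delta\co)$, and
  $h_0\,u\,g\,p\,\bar p:E(u(p\circ\delta\co))$. By (\ref{eq-cons}),
  this type is convertible to $E(\match\co(\intro\co u)\,p)$. Hence,
  $h_0\,u\,g:Z_0(\intro\co u)$.

\item $\#_\sigma\ob$. Here $i:\Two$, $K:\#_\sigma\co PQ$,
  $w',d':Px$ and $w'',d'':Qx$. Since $\bar Px\bar x:E(Px)$ and
  $\bar Qx\bar x:E(Qx)$, the last two arguments of $i$ have type $W$.
  Hence, $\#_\sigma\ob P\bar PQ\bar Q:E(\#_\sigma\co PQ)$.\qed
\end{itemize}
\end{proof}

Next, we check that it preserves conversion.

\begin{lemma}
\label{lem-conv}
If $c_1\equiv c_2$, then $c_1\co\eb c_2\co$ and $c_1\ob\eb c_2\ob$.
\end{lemma}

\begin{proof}
An induction on $c$ gives $(c[x:=e])\co=c\co[x:=e\co]$ and
$(c[x:=e])\ob=c\ob[x:=e\co,\bar x:=e\ob]$. This handles $\beta$ and,
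since the translation is compositional, leaves only (\ref{eq-match})
with variables $u$ and $p$. For the constructors, this is
(\ref{eq-cons}). For the objects, we have
\[
\begin{array}{cl}
&\match\ob\,(\intro\co u)\,(\intro\ob\,u\,\bar u)\,p\,\bar p\\[1mm]
\eb&h_0\,u\,\big(\lx q\,\bar q.~\bar u\,q\,
  (\lx y\,\bar y.~\bar q\,y\,(\bar y\,Z_0\,h_0))\big)\,p\,\bar p\\[1mm]
\eb&\bar u\,(p\circ\delta\co)\,\big(\lx y\,\bar y.~\bar p\,(\delta\co y)\,
  (\intro\ob\,(\match\co y)\,(\bar y\,Z_0\,h_0))\big).
\end{array}
\]
Since $\bar y\,Z_0\,h_0\eb\match\ob\,y\,\bar y$, the last argument is
convertible to $(p\circ\delta)\ob$. Hence, the whole term is
convertible to $(u\,(p\circ\delta))\ob$.\qed
\end{proof}

For a formula $\varphi$, let $l_\varphi=\varphi\ob\,\fst$ and
$r_\varphi=\varphi\ob\,\snd$. Both have type
$\varphi\co\to\varphi\co$. When $\varphi=P\dis Q$ and $K:\varphi\co$,
the definition of $\#_\sigma\ob$ gives
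\begin{equation}
\label{eq-sides}
\begin{array}{rcl}
l_\varphi K&\eb&\lx\xi\,d'\,d''.~a\,(K\,\xi\,(r_{Px}\,w')\,(r_{Qx}\,w'')),\\[1mm]
r_\varphi K&\eb&\lx\xi\,d'\,d''.~b\,(K\,\xi\,(l_{Px}\,w')\,(l_{Qx}\,w'')).
\end{array}
\end{equation}


\section{Realizers}

A hypothesis $\varphi$ provides an unknown $w$ and an equation
$l_\varphi w\approx r_\varphi w$. We do not assume this equation.
Instead, we use a variable $d$ to mark the places where it would be
applied, and we compare the two terms obtained by filling these places
with its left and right sides.

Let $\Gamma=\varphi_1,\ldots,\varphi_n$. We consider objects typed in
the context
\[\Sigma,~\Xi\ob,~w_1:\varphi_1\co,~d_1:\varphi_1\co,~\ldots,~
w_n:\varphi_n\co,~d_n:\varphi_n\co.\]
Let $L$ be the substitution $[d_i:=l_{\varphi_i}w_i]_{i\le n}$, and let
$M$ be the substitution $[d_i:=r_{\varphi_i}w_i]_{i\le n}$. We write
their actions as superscripts. An object is {\em rigid} if it contains
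no $d_i$, in which case $L$ and $M$ leave it unchanged.

\begin{definition}[Realizer]
\begin{itemize}
\item A {\em realizer of $\Gamma\vdash\varphi$} is a pair $(t,k)$ of
  objects of type $\varphi\co$ such that $t$ is rigid,
  $k^L\approx l_\varphi t$ and $k^M\approx r_\varphi t$.
\item A {\em realizer of $\Gamma\vdash\bot$} is an object $k:W$ such
  that $b\,k^L\approx a\,k^M$.
\end{itemize}
\end{definition}

In particular, a realizer of ${}\vdash\bot$ is a solution of our
equation. The rule (elim) requires the following operation.

\begin{definition}[Exchange operation]
An {\em exchange operation} for $(a,b)$ is an object
$J:W\to W\to W\to W$ in the context $\Sigma$ such that, for variables
$m$ and $v$,
\[b\,(J\,m\,(a\,v)\,m)~\approx~a\,(J\,m\,(b\,m)\,v).\]
\end{definition}

When $b$ is the identity and $J$ ignores its first argument, this is
the law $av\oplus m\approx a(m\oplus v)$ for a binary operation
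$\oplus$.

\begin{lemma}
\label{lem-sound}
If $(a,b)$ has an exchange operation $J$, then every derivable sequent
has a realizer.
\end{lemma}

\begin{proof}
By induction on the derivation.
\begin{description}
\item[\rm(ax)] The pair $(w_i,d_i)$ realizes $\Gamma\vdash\varphi_i$.

\item[\rm(conv)] By Lemma \ref{lem-conv}, a realizer of the premise
  realizes the conclusion.

\item[\rm(intro)] Let $\varphi=P\dis Q$. Let $w',d'$ be the variables
  of the hypothesis $Px$, and $w'',d''$ those of $Qx$. Let $L$ and $M$
  be the substitutions for $\Gamma$, and let
  \[L'=[d':=l_{Px}w',\,d'':=l_{Qx}w''],\qquad
    M'=[d':=r_{Px}w',\,d'':=r_{Qx}w''].\]
  The primed substitutions commute with the unprimed ones. By
  induction hypothesis, there is $k:W$ such that
  $b\,k^{LL'}\approx a\,k^{MM'}$. Let
  \[t=\lx\xi\,d'\,d''.~k^M\qquad\mbox{and}\qquad
    k_0=\lx\xi\,d'\,d''.~b\,k^{L'}.\]
  Both have type $\varphi\co$, and $t$ is rigid. Since $x$ is not
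  free in $\Gamma$, the substitutions $L$ and $M$ pass under these
  binders. By (\ref{eq-sides}), we get
  \[
  \begin{array}{l}
  k_0^L~=~\lx\xi\,d'\,d''.~b\,k^{LL'}~\approx~
    \lx\xi\,d'\,d''.~a\,k^{MM'}~\eb~l_\varphi t,\\[1mm]
  k_0^M~=~\lx\xi\,d'\,d''.~b\,k^{ML'}~\eb~r_\varphi t.
  \end{array}
  \]
  Thus, $(t,k_0)$ realizes $\Gamma\vdash\varphi$.

\item[\rm(elim)] Let $(t_0,k_0)$, $(t_1,k_1)$ and $(t_2,k_2)$ realize
  $\Gamma\vdash P\dis Q$, $\Gamma\vdash Pc$ and $\Gamma\vdash Qc$. We
  define three rigid objects,
  \[F=t_0\,c\co c\ob\,t_1\,t_2,\quad
    m=F\,(l_{Pc}\,t_1)\,(l_{Qc}\,t_2),\quad
    v=F\,(r_{Pc}\,t_1)\,(r_{Qc}\,t_2),\]
  and two further objects of type $W$,
  \[e=k_0\,c\co c\ob\,t_1\,t_2\,t_1\,t_2\qquad\mbox{and}\qquad
    g=F\,k_1\,k_2.\]
  The first realizer and (\ref{eq-sides}), with $\xi$ instantiated by
  $c\co c\ob\,t_1\,t_2$, give $e^L\approx av$ and $e^M\approx bm$.
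  The other two realizers give $g^L\approx m$ and $g^M\approx v$.
  Hence, $k=J\,m\,e\,g$ satisfies
  \[b\,k^L~\approx~b\,(J\,m\,(a\,v)\,m)~\approx~
    a\,(J\,m\,(b\,m)\,v)~\approx~a\,k^M,\]
  and realizes $\Gamma\vdash\bot$.\qed
\end{description}
\end{proof}

We can now state our criterion.

\begin{theorem}
\label{thm-crit}
In every theory, and for all $a,b:W\to W$, there is an object $t:W$ in
the context $\Sigma$ such that $at\approx bt$ iff $(a,b)$ has an
exchange operation.
\end{theorem}

\begin{proof}
If $at\approx bt$, then $\lx m\,x\,y.\,t$ is an exchange operation.
Conversely, if there is an exchange operation, then ${}\vdash\bot$ has
a realizer $t$ by Lemmas \ref{lem-paradox} and \ref{lem-sound}. Since
$\Xi$ and $\Gamma$ are empty, $t$ is typed in $\Sigma$ and
$bt\approx at$.\qed
\end{proof}


\section{Fixed-point combinators}

We now apply the criterion to iterators that permute their arguments.
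Let $n\ge 1$ and let $\pi$ be a permutation of $\{1,\ldots,n\}$.

\begin{definition}[$\pi$-iterator]
A {\em $\pi$-iterator} of a theory consists of a type $N$ and objects
$s:N\to N$ and
$R:\Pi X{:}{*}.\,(X\to X)\to X\to N\to\cdots\to N\to X$ in the context
$\Sigma$ such that, for variables $X,f,z,x_1,\ldots,x_n$,
\begin{equation}
\label{eq-iter}
R\,X\,f\,z\,(s\,x_1)\,x_2\ldots x_n~\approx~
f\,(R\,X\,f\,z\,x_{\pi(1)}\ldots x_{\pi(n)}).
\end{equation}
\end{definition}

If $\pi(1)=1$, then the pure theory has a $\pi$-iterator on Church
numerals: take $N=\Pi X{:}{*}.\,(X\to X)\to X\to X$,
$s=\lx x\,X\,f\,z.\,f(xXfz)$ and
$R=\lx X\,f\,z\,x_1\ldots x_n.\,x_1Xfz$. Every other permutation gives
general recursion.

\begin{theorem}
\label{thm-fix}
Assume that $\pi(1)\ne 1$. For every theory, the following are
equivalent:
\begin{enumerate}
\item it has a fixed-point combinator,
\item it has a $\pi$-iterator on Church numerals with their successor,
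\item it has a $\pi$-iterator.
\end{enumerate}
\end{theorem}

\begin{proof}
From 1 to 2, take $R=\lx X\,f\,z\,x_1\ldots x_n.\,YXf$. From 2 to 3,
there is nothing to prove.

Assume now that $(N,s,R)$ is a $\pi$-iterator. Let $W=N$, $a=s$,
$b=\lx x.\,x$ and
\[J=\lx m\,x\,y.~R\,N\,s\,(\Omega N)\,x\,y_2\ldots y_n,\]
where $y_j=y$ if $\pi(j)=1$, and $y_j=m$ otherwise. Instantiate
(\ref{eq-iter}) with $X=N$, $f=s$, $z=\Omega N$, $x_1=v$ and
$x_2=\cdots=x_n=m$. Its left-hand side is convertible to
$J\,m\,(sv)\,m$. Since $x_{\pi(1)}=m$, its right-hand side is
convertible to $s\,(J\,m\,m\,v)$. Thus, $J$ is an exchange operation.
By Theorem \ref{thm-crit}, there is $\omega:N$ such that
$\omega\approx s\,\omega$.

Let $Y=\lx X\,f.~R\,X\,f\,(\Omega X)\,\omega\ldots\omega$. Then,
\[YXf~\approx~R\,X\,f\,(\Omega X)\,(s\,\omega)\,\omega\ldots\omega
~\approx~f\,(YXf)\]
by (\ref{eq-iter}).\qed
\end{proof}

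For the transposition of two arguments, we get the result announced in
the introduction.

\begin{corollary}
\label{cor-rules}
The systems $\Um$, $\UU$ and $\Ls$, extended with the rules
(\ref{eq-rules}) or with the second one only, have a fixed-point
combinator.
\end{corollary}

This does not come from a collapse of conversion. The rules
(\ref{eq-rules}) and $\beta$ are left-linear and do not overlap, and
every such combinatory reduction system is confluent \cite{klop93}.
Hence, distinct normal forms are not convertible, and $YXf$ and
$f(YXf)$ have a common reduct.

Nor is the non-termination already present in the rules. On
simply-typed terms, a set of rules terminates together with $\beta$
whenever each right-hand side is in the computability closure of the
arguments of its left-hand side \cite[Section 4]{blanqui07}. This is
the case for (\ref{eq-rules}), and for (\ref{eq-iter}) read from left
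to right, with one symbol $R_X$ of multiset status for each simple
type $X$. Indeed, $x_1$ is accessible in $s\,x_1$, and the recursive
call replaces $s\,x_1$ by $x_1$ in the multiset of arguments.

In $\Ls$, the combinator can be used at the type $*$ itself. With the
rules (\ref{eq-rules}) in the conversion rule, the type
$V=Y\,{*}\,(\lx X.\,X\to X)$ is convertible to $V\to V$. Every untyped
$\lambda$-term is then typable, with $V$ as the domain of each
abstraction.

The exchange can also be confined to a first-order equation. We call
{\em ordinary iterator} a $\pi$-iterator with $n=1$.

\begin{corollary}
Let $(N,s,R)$ be an ordinary iterator of a theory. The theory has a
fixed-point combinator if it has an operation $\oplus:N\to N\to N$
such that
\[s\,x\oplus y~\approx~s\,(y\oplus x).\]
In particular, it has one if there is an addition such that
$s\,x+y\approx s\,(x+y)$ and $x+y\approx y+x$.
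\end{corollary}

\begin{proof}
The object $\lx X\,f\,z\,x\,y.~R\,X\,f\,z\,(x\oplus y)$ is a
$\pi$-iterator for the transposition. An addition as in the second
claim satisfies the equation of $\oplus$.\qed
\end{proof}

Another instance is a type of lists, where $s$ adds a fixed element
and $R$ is obtained from the usual fold, together with the
interleaving function defined by $(c::x)\oplus y\longrightarrow
c::(y\oplus x)$.

Finally, we come back to $\beta$-conversion alone.

\begin{corollary}
\label{cor-pure}
Each of the systems $\Um$, $\UU$ and $\Ls$ has a fixed-point
combinator for $\eb$ iff it has closed terms $N:*$, $s:N\to N$ and
$R:\Pi X{:}{*}.\,(X\to X)\to X\to N\to N\to X$ such that
\[R\,X\,f\,z\,(s\,x)\,y~\eb~f\,(R\,X\,f\,z\,y\,x)\]
for variables $X,f,z,x,y$.
\end{corollary}

\begin{proof}
Given $Y$, take Church numerals and $R=\lx X\,f\,z\,x\,y.\,YXf$.
Conversely, apply Theorem \ref{thm-fix} to the theory generated by
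this equation over three constants $N$, $s$ and $R$. Read the
resulting combinator in the given system and substitute the given
terms for the constants. Typing is preserved, and every use of the
equation becomes a $\beta$-conversion.\qed
\end{proof}


\section{Conclusion}

Reading formulas as equations turns the inconsistency of $\Um$ into a
method for solving equations exactly, annotations included. Its only
requirement is an exchange operation, and one terminating rule on
natural numbers provides one for the equation $x=s\,x$. This gives a
fixed-point combinator in a confluent Church-style calculus.

The question of Meyer and Reinhold for $\beta$ alone remains open. By
Corollary \ref{cor-pure}, it asks whether a calculus that defines the
iterator can also define the iterator with exchanged arguments, with
its equation valid on open terms. On closed numerals this functional
is already definable in System F. A negative answer would therefore
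have to separate the two recursion schemes by their behaviour on
variables.


\end{document}
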